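\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Randomization and Efficiency under Private Values:\\ The Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much an ex-ante Pareto efficient outcome can randomize when each of $k$ players has a generic payoff function of her own type and the action. For any prior and any countable action set, efficient outcomes are almost surely pure outside finitely many states. For $k\ge3$, the number of actions used beyond one per state is at most $2\binom{k-2}{\lfloor (k-2)/2\rfloor}$, and this bound is optimal. It falls to $k-1$ if a single player's type determines the state. This contains both main theorems of Arieli, Babichenko, Jain and Smorodinsky, which require every player's payoff to vary freely with the state. With uncountably many actions, the bounds hold for all outcomes supported by strictly positive welfare weights. For continuous payoffs on an uncountable compact action space, they extend to all efficient outcomes exactly when $k\le3$.
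\end{abstract}

\section{Introduction}

Lotteries are among the main instruments of a designer who cannot use money. They help to screen agents and to make recommendations credible. It is therefore useful to know how much randomization is compatible with Pareto efficiency.

\citet{ABJS} give an answer for generic payoffs and finitely many actions. Let $R(\mu)$ be the number of actions that an outcome $\mu$ uses beyond one per state. With $k$ players and finitely many states, they show that efficiency requires $R(\mu)\le k-1$. With a nonatomic prior, they show that it requires $\mu$ to be pure almost surely.

In these theorems, genericity refers to the space in which every player's payoff varies freely with the whole state. Many models exclude this. Under private values an agent does not care about the types of others, and in many communication models the sender does not care about the state at all. Such payoff profiles form a negligible subspace, about which the theorems are silent. \citet{ABJS} note this and suggest studying genericity within the restricted class. We carry out that study and find the optimal bound.

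In our model a state is a profile of types, and a player's payoff depends on her own type and on the action. The prior is arbitrary. Unrestricted payoffs correspond to perfectly correlated types. Let
\begin{equation}\label{eq:N}
N_2:=1,\qquad N_k:=2\binom{k-2}{\lfloor (k-2)/2\rfloor}\quad(k\ge3).
\end{equation}
We begin with finite or countable action sets. Generically, every efficient outcome satisfies $R(\mu)\le N_k$, however many types there are. If the type of just one player determines the state, the bound is $k-1$ (Theorem~\ref{thm:main}). Both bounds are attained on open sets of payoffs (Proposition~\ref{prop:sharp}). The sequence $N_k$ starts $1,2,4,6,12,20$ and grows like $2^k/\sqrt{2\pi k}$. So the bound $k-1$ survives under private values for two or three players, and it fails from four players on. Purity under a nonatomic prior survives for any number of players.

We then allow arbitrary action spaces. The bounds continue to hold for outcomes that maximize a strictly positive weighted sum of payoffs. They hold for all efficient outcomes if payoffs are unrestricted or if there are two players (Theorem~\ref{thm:general}). For continuous payoffs on an uncountable compact action space, they also hold for all efficient outcomes with three players. With four or more players, no bound in terms of $k$ does (Theorem~\ref{thm:boundary}).

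The argument has a geometric part and a combinatorial part. Under private values, ties in different states can be linearly dependent, so one cannot count one equation per tie. We instead bound the dimension of the set of optimal outcomes by $k-1$, where directions that change nobody's payoff count twice (Proposition~\ref{prop:dim}). This holds for general linear classes of payoffs. We then find the largest number of ties that such a set can contain (Proposition~\ref{prop:count}).

\paragraph{Related Literature:} The closest paper is \citet{ABJS}. We take from it the question and the idea of reading randomization as a system of ties under common welfare weights. The efficiency notion is the ex-ante classical efficiency of \citet{HM}. \citet{KK} show that efficient rules are weighted utilitarian, and involve no ties, when the profile of payoffs has a density. We assume no density, and our types may be discrete or low dimensional. \citet{Che} study efficient points that are not supported by strictly positive weights. Such points are responsible for the failure in Theorem~\ref{thm:boundary}.

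\citet{BC} and \citet{Bernard}, working on Lagrangian dynamics, show that in a generic finite-parameter family of linear problems the dimension of the solution set is at most the number of parameters. Without its second term, Proposition~\ref{prop:dim} is a result of that kind. The second term, which we need for the optimal constant, is in the spirit of the theorem of \citet{ELR} on segments in convex surfaces. Our proof uses the parametrization of monotone sets due to \citet{Minty}, which \citet{AA} applied to singular sets.

The counting problem is related to the Littlewood--Offord problem \citep{Erdos}. The number $N_k$ and the configuration that attains it appear in the work of \citet{AAK1,AAK2} on $0$--$1$ vectors in a subspace. Their setting corresponds to two types per player and two actions, whereas we allow any number of each. We use the linear-algebraic approach to Sperner-type bounds associated with \citet{Stanley}, and a counting observation of \citet{Odlyzko}.

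Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves the main result and its optimality. Section~\ref{sec:uncountable} treats uncountable action spaces. Section~\ref{sec:applications} gives two applications, and Section~\ref{sec:conclusion} concludes. Proofs not given in the text are in the Appendix.

\section{Model and Notion of Efficiency}\label{sec:model}

There are $k\ge2$ players. Player $i$ has a type $t_i\in T_i$, and the state is $\omega=(t_1,\dots,t_k)\in\Omega:=\prod_iT_i$. The type spaces and the action space $A$ are standard Borel spaces. The prior $p$ is any probability measure on $\Omega$. An \emph{atom} is a state of positive probability. Player $i$'s type \emph{determines the state} if $\omega\mapsto t_i$ is injective on a set of probability one.

An \emph{outcome} is a measurable map $\mu\colon\Omega\to\Delta(A)$. Given bounded measurable payoffs $u=(u_1,\dots,u_k)$, it yields the payoff vector
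\[
u(\mu):=\int_\Omega\int_Au(\omega,a)\,\mu(da\mid\omega)\,dp(\omega).
\]

\begin{definition}
An outcome $\mu$ is \textbf{efficient} if no outcome $\nu$ satisfies $u(\nu)\ge u(\mu)$ and $u(\nu)\ne u(\mu)$.
\end{definition}

Let $|\mu(\omega)|\in\{1,2,\dots,\infty\}$ be the least size of a set of actions that has probability one under $\mu(\omega)$. Let $X_\mu:=\{\omega:|\mu(\omega)|>1\}$ be the set of states in which $\mu$ randomizes.

\begin{definition}
If almost every state in $X_\mu$ is an atom, the \textbf{excess} of $\mu$ is
\[
R(\mu):=\sum_{\omega:\,p(\omega)>0}\bigl(|\mu(\omega)|-1\bigr).
\]
Otherwise, $R(\mu):=\infty$.
\end{definition}

\paragraph{Payoff classes.} Player $i$'s payoff ranges over a \emph{class} $U_i$. This is a Banach space of bounded measurable functions on $\Omega\times A$, whose norm is at least the supremum norm. We require that $U_i$ contain a \emph{test sequence} $(h_{ij})_{j\ge1}$: a finite signed measure that integrates every $h_{ij}$ to zero integrates all of $U_i$ to zero. Every separable space has one. We normalize $\|h_{ij}\|\le2^{-j}$. An outcome $\mu$ defines a functional $\mu_i\in U_i^*$ by $\langle u_i,\mu_i\rangle:=u_i(\mu)$.

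The class $U_i$ is \emph{type-based} if its members depend only on $(t_i,a)$ and separate the finite signed measures on $T_i\times A$. We then identify $\mu_i$ with the joint distribution of $(t_i,a)$. The leading example is the class of all bounded measurable functions of $(t_i,a)$, with multiples of the indicators of a countable generating algebra as test sequence. Other examples are the continuous functions, when $T_i\times A$ is compact metric, and the $C^r$ functions with $r<\infty$, when it is a box.

To recover the model of \citet{ABJS}, let each $T_i$ be a copy of their state space, put the prior on the diagonal, and use all bounded measurable functions. Then every player's type determines the state.

\paragraph{Genericity.} Let $w_{ij}$ be independent and uniform on $[-1,1]$, and let $g:=(\sum_jw_{ij}h_{ij})_{i\le k}$. This is a random element of $U:=\prod_iU_i$ with compact support.

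\begin{definition}
A subset of $U$ is \textbf{negligible} if it is covered by countably many closed sets $E$ such that $\mathbb P(u+g\in E)=0$ for every $u\in U$. A property holds \textbf{generically} if it holds outside a negligible set.
\end{definition}

Each such $E$ has empty interior and is shy in the sense of \citet{HSY}.\footnote{A Borel set is shy if some compactly supported probability measure gives measure zero to all of its translates. Subsets of shy sets are shy, and complements of shy sets are prevalent.} A generic property therefore holds on a set that is both prevalent and residual. In finite dimensions it holds Lebesgue almost everywhere. Countable unions of negligible sets are negligible. The prior is fixed throughout, and exceptional sets may depend on it.

Outside finite models, the weights that support an efficient outcome may vanish for some players. Part (b) below shows that strictly positive weights still equalize the actions that are used.

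\begin{proposition}\label{prop:weights}
Let $\mu$ be efficient.
\begin{enumerate}
\item[(a)] For some $n\in\R^k_+\setminus\{0\}$, $\mu$ maximizes $n^\top u(\cdot)$ over all outcomes.
\item[(b)] For some $n\in\R^k_{++}$ and all $a,b\in A$, we have $n^\top u(\omega,a)=n^\top u(\omega,b)$ in almost every state with $\mu(a\mid\omega)\mu(b\mid\omega)>0$.
\end{enumerate}
\end{proposition}

The next example shows how private values allow more ties than there are free weights.

\begin{example}\label{ex:four}
Four players decide on a reform. Each has type $0$ or $1$, and the prior has full support. The status quo pays zero. The reform pays
\[
\begin{array}{c|cc}
 & t_i=0 & t_i=1\\\hline
i=1,2 & -1 & 3\\
i=3,4 & -2 & 1
\end{array}
\]
Under the weights $(1,1,2,2)$, the reform is worth $4(t_1+t_2)+6(t_3+t_4)-10$. This is zero in the four states with $t_1+t_2=t_3+t_4=1$. Maximizing the weighted sum and tossing a coin at ties gives an efficient outcome with $R(\mu)=4>k-1$.

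The ties survive small changes in the payoffs. The ratio $n_2/n_1$ can be adjusted so that it does not matter which of the first two players has type $1$. The ratio $n_4/n_3$ does the same for the other pair. The remaining free weight then produces all four ties at once.
\end{example}

\section{The optimal bound on randomization}\label{sec:main}

Our main result bounds the excess of efficient outcomes in terms of the number of players alone.

\begin{theorem}\label{thm:main}
Let $A$ be finite or countable, and let the payoff classes be type-based. Generically, an outcome $\mu$ is efficient only if
\[
R(\mu)\le N_k.
\]
If the type of at least one player determines the state, then generically $\mu$ is efficient only if $R(\mu)\le k-1$.
\end{theorem}

With finitely many states, the second statement gives Theorem~1 of \citet{ABJS}, and it requires only one of the $k$ payoff functions to be unrestricted. With a nonatomic prior, finite excess means that $\mu$ is pure almost surely. The first statement thus gives their Theorem~2 for every type structure.

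The proof uses three auxiliary results. Fix a nonempty convex set $\cM$ of outcomes and a nonempty set $S$ of players, both independent of $u$. Given $u$ and $n\in\R^S_{++}$, call $\mu\in\cM$ a \emph{maximizer} if it maximizes $\sum_{i\in S}n_iu_i(\cdot)$ over $\cM$. Define
\begin{align*}
L&:=\operatorname{span}\{(\mu_i-\nu_i)_{i\in S}:\mu,\nu\text{ are maximizers}\},\\
L^0&:=\{z\in L:\langle u_i,z_i\rangle=0\text{ for all }i\in S\}.
\end{align*}
The space $L$ consists of the directions in which ties can be broken differently. Its subspace $L^0$ consists of those that change no payoff in $S$.

\begin{proposition}\label{prop:dim}
For arbitrary payoff classes, generically, every $n\in\R^S_{++}$ satisfies
\[
\dim L+\dim L^0\le|S|-1.
\]
\end{proposition}

For type-based classes, moving probability from $b$ to $a$ at an atom $\omega$ corresponds to the direction
\[
z(\omega,a,b):=\bigl(\delta_{(t_i,a)}-\delta_{(t_i,b)}\bigr)_{i\in S}.
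\]
The next lemma says that finite dimension confines randomization to finitely many types.

\begin{lemma}\label{lem:finite}
Let the classes be type-based, and let $\cM$ consist of all outcomes that use only actions in a given measurable subset of $A$. Suppose $\dim L=r<\infty$ and $\mu$ is a maximizer.
\begin{enumerate}
\item[(a)] For each $i\in S$, some set of at most $r$ types contains $t_i$ for almost every $\omega\in X_\mu$.
\item[(b)] At every atom $\omega$, the lottery $\mu(\omega)$ has finite support, and $z(\omega,a,b)\in L$ for all $a,b$ in that support.
\end{enumerate}
\end{lemma}

The last result turns dimension into a count. Let $S$ be the set of all players. A \emph{pattern} $M$ consists of a finite set $D\subseteq\Omega$ and a nonempty finite set $M(\omega)\subseteq A$ for each $\omega\in D$. Put
\[
R_M:=\sum_{\omega\in D}\bigl(|M(\omega)|-1\bigr),\qquad
L_M:=\operatorname{span}\{z(\omega,a,b):\omega\in D,\ a,b\in M(\omega)\},
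\]
and let $L_M^0$ be the set of $z\in L_M$ with $\langle u_i,z_i\rangle=0$ for all $i$.

\begin{proposition}\label{prop:count}
Let each $u_i$ depend only on $(t_i,a)$, and let $M$ be a pattern. Suppose that, for some $n\in\R^k_{++}$, the function $n^\top u(\omega,\cdot)$ is constant on $M(\omega)$ for every $\omega\in D$. If $\dim L_M+\dim L_M^0\le k-1$, then $R_M\le N_k$.
\end{proposition}

If some player has different types in different states of $D$, the count is simpler. Fix $b_\omega\in M(\omega)$ for each $\omega$. That player's components of the vectors $z(\omega,a,b_\omega)$, $a\in M(\omega)\setminus\{b_\omega\}$, are linearly independent. Hence, in this case,
\begin{equation}\label{eq:independent}
R_M=\dim L_M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a_0\in A$, and consider the following convex sets of outcomes. For distinct $a,b\in A$, let $\cM_{ab}$ consist of the outcomes that use only $a$ and $b$. For a pattern $M$ whose states are atoms, let $\cM_M$ consist of the outcomes that are supported in $M(\omega)$ for $\omega\in D$ and play $a_0$ outside $D$. There are countably many such sets. Hence a generic $u$ satisfies the conclusion of Proposition~\ref{prop:dim} for all of them, with $S$ the set of all players.

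Fix such a $u$ and an efficient $\mu$, and take $n\in\R^k_{++}$ from Proposition~\ref{prop:weights}(b).

First we show that $\mu$ randomizes only at atoms. Given $a\ne b$, consider the outcome that selects whichever of the two has the higher weighted payoff, and tosses a coin at ties. It is a maximizer in $\cM_{ab}$. By Lemma~\ref{lem:finite}(a), the set of states in which $a$ and $b$ tie is finite up to a null set. Almost every state of $X_\mu$ belongs to one of these countably many sets of ties. So almost every state of $X_\mu$ is an atom.

Next, let $M$ be a pattern on atoms with each $M(\omega)$ contained in the support of $\mu(\omega)$. The weighted payoff is constant on each $M(\omega)$. Every outcome in $\cM_M$ is therefore a maximizer, and the associated spaces are $L_M$ and $L^0_M$. Thus $\dim L_M+\dim L^0_M\le k-1$, and Proposition~\ref{prop:count} gives $R_M\le N_k$. If some player's type determines the state, \eqref{eq:independent} gives $R_M\le k-1$. Since $R(\mu)$ is the supremum of $R_M$ over these patterns, the theorem follows.
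\end{proof}

Neither bound can be lowered, even in finite models.

\begin{proposition}\label{prop:sharp}
For every $k\ge2$, each bound of Theorem~\ref{thm:main} is attained by an efficient outcome for a nonempty open set of payoff profiles in some finite model. For $k\ge3$, the bound $N_k$ is attained with two actions, two types per player, and any full-support prior.
\end{proposition}

\begin{proof}
Take one state and $A=\{1,\dots,k\}$. If the matrix $(u_i(a))$ is close to the identity, the equations $\sum_in_iu_i(a)=1$, $a\in A$, have a strictly positive solution. The uniform lottery is then efficient and has excess $k-1$. This also covers $N_2=1$.

Now let $k\ge3$, $T_i=A=\{0,1\}$, and $h:=\lfloor(k-2)/2\rfloor$. Consider the nonempty open set of profiles with
\[
u_i(t_i,1)-u_i(t_i,0)=\gamma_i(t_i-\theta_i),\qquad
\gamma_i>0,\quad \Theta:=\theta_1+\theta_2<1,\quad \Theta':=\sum_{i\ge3}\theta_i>h.
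\]
Set $n_i=1/(\gamma_i(1-\Theta))$ for $i\le2$ and $n_i=1/(\gamma_i(\Theta'-h))$ for $i\ge3$. The weighted gain from action $1$ is
\[
\frac{t_1+t_2-\Theta}{1-\Theta}+\frac{t_3+\dots+t_k-\Theta'}{\Theta'-h}.
\]
It vanishes whenever $t_1+t_2=1$ and $t_3+\dots+t_k=h$. There are $2\binom{k-2}{h}=N_k$ such states. An outcome that maximizes the weighted sum and randomizes in exactly these states is efficient.
\end{proof}

\section{Efficiency in Uncountable Action Spaces}\label{sec:uncountable}

In the proof of Theorem~\ref{thm:main}, countability of $A$ served only to handle supporting weights that vanish for some players. It can be dropped when this difficulty does not arise.

\begin{theorem}\label{thm:general}
Let $A$ be arbitrary, and let the classes be type-based. Generically, the bounds of Theorem~\ref{thm:main} hold
\begin{enumerate}
\item[(a)] for every outcome that maximizes a strictly positive weighted sum of the payoffs;
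\item[(b)] for every efficient outcome, if each player's type determines the state or if $k=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cM$ be the set of all outcomes, and let $u$ satisfy the conclusion of Proposition~\ref{prop:dim} for every $S$.

For (a), take $S$ to be the set of all players. By Lemma~\ref{lem:finite}, $X_\mu$ is a finite set of atoms up to a null set, and the supports of $\mu$ there form a pattern $M$ with $L_M\subseteq L$. Then $L_M^0\subseteq L^0$. The weighted sum vanishes on $L$, so it is constant on each $M(\omega)$. Proposition~\ref{prop:count} and \eqref{eq:independent} give the two bounds.

For (b), take $n$ from Proposition~\ref{prop:weights}(a), and let $S$ be its support. Suppose the type of some $i\in S$ determines the state. Lemma~\ref{lem:finite} again makes $X_\mu$ finite up to a null set, and the argument for \eqref{eq:independent} gives $R(\mu)\le\dim L\le k-1$. Suppose instead that $k=2$. Either (a) applies, or $|S|=1$. In the latter case $L=\{0\}$, and $\mu$ is pure almost surely by Lemma~\ref{lem:finite}(a).
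\end{proof}

In particular, with unrestricted payoffs the bound $k-1$ holds for every prior and every action space. Under private values, the next result shows when the positivity of the weights in (a) is needed.

\begin{theorem}\label{thm:boundary}
Let $A$ be an uncountable compact metric space.
\begin{enumerate}
\item[(a)] Let $k=3$, and let the classes be type-based and consist of functions continuous in the action. Generically, every efficient outcome satisfies $R(\mu)\le2$.
\item[(b)] Let $k\ge4$ and $m\ge1$. Let player $4$ have $m$ equally likely types, let every other player have one type, and let $U_i=C(T_i\times A)$. The set of payoff profiles that admit an efficient outcome with $R(\mu)=m$ is not shy.
\end{enumerate}
\end{theorem}

Two players with positive weights can be jointly indifferent between only countably many pairs of optimal actions, and a generic third player avoids coincidences at all of these pairs. Three players can be jointly indifferent between uncountably many pairs. Among these there may be one at which every type of a fourth player is indifferent as well. We do not address the case of three players with uncountably many actions, discontinuous payoffs, and a vanishing weight.

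\section{Applications}\label{sec:applications}

\subsection{Allocation without transfers}

Theorem~\ref{thm:main} applies directly when an agent's payoff depends on her type and on the whole allocation. Often, as in \citet{Miralles}, she cares only about her own bundle. This class is smaller than a type-based one, but Proposition~\ref{prop:dim} still applies.

\begin{proposition}
Let $A\subseteq\prod_iA_i$ be a finite or countable set of allocations, and let $U_i$ consist of the bounded measurable functions of $(t_i,a_i)$. Suppose each $t_i$ has a nonatomic distribution. Generically, every efficient allocation rule is deterministic almost surely.
\end{proposition}

\begin{proof}
Let $u$ satisfy the conclusion of Proposition~\ref{prop:dim} for every $\cM_{ab}$, with $S$ the set of all players. By Proposition~\ref{prop:weights}(b), it suffices to show that, for all $n\in\R^k_{++}$ and $a\ne b$, the two allocations tie with probability zero. Suppose not, and choose $i$ with $a_i\ne b_i$. Split the set of ties into $k$ parts of positive probability according to the value of $t_i$. Switching from $a$ to $b$ on one part gives an element of $L$. The $i$th components of these $k$ elements are nonzero and are carried by disjoint sets of types. Hence $\dim L\ge k$, a contradiction.
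\end{proof}

The types may be arbitrarily correlated and need not have a density.

\subsection{Cheap talk and Bayesian persuasion}

Consider a sender whose payoff depends only on the receiver's action, as in \citet{LR} and in leading examples of \citet{KG}. In our model, the sender has a single type and the receiver's type is the state. Theorem~\ref{thm:general}(b) gives the following.

\begin{corollary}
Fix any state space, prior, and action space. For generic payoffs within the class of state-independent sender payoffs, an efficient outcome is pure almost surely, except that it may mix two actions in one state of positive probability.
\end{corollary}

Thus, for generic payoffs in this class, any equilibrium or optimal signal that induces more randomization is Pareto dominated by some feasible outcome, including when the receiver has a continuum of actions.

\section{Conclusion}\label{sec:conclusion}

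Efficiency limits randomization under private values, and the limit does not depend on the number of types. What the $k-1$ free welfare weights control is the dimension of the set of ties. When one player's payoff distinguishes all states, this dimension equals the number of ties. Otherwise a few adjustments of the weights can create many ties at once, and $N_k$ is the exact maximum.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:weights}}

For (a), separate the convex set of feasible payoff vectors from $u(\mu)+\R^k_{++}$.

For (b), consider the signed kernels $\zeta$ such that $\mu+\varepsilon\zeta$ and $\mu-\varepsilon\zeta$ are both outcomes for some $\varepsilon>0$. They form a linear space, so their payoff vectors $u(\zeta)$ form a subspace of $\R^k$. By efficiency, this subspace meets $\R^k_+$ only at zero. Stiemke's lemma states that such a subspace is orthogonal to some $n\in\R^k_{++}$. Now take
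\[
\zeta(\omega)=\mathbf 1_G(\omega)\min\{\mu(a\mid\omega),\mu(b\mid\omega)\}(\delta_a-\delta_b),
\]
where $G\subseteq\Omega$ is measurable. The equality $n^\top u(\zeta)=0$ for every $G$ is the claim. \qed

\subsection{Proof of Proposition~\ref{prop:dim}}

Players outside $S$ play no role, so we write $S=\{1,\dots,k\}$, allowing $k=1$. Let $K$ be the weak$^*$ closure of $\{(\mu_i)_i:\mu\in\cM\}$ in $\prod_iU_i^*$. It is convex, bounded, and weak$^*$ compact. We write $|\cdot|$ for the Euclidean norm.

\paragraph{Step 1: Closed sets that cover the exceptions.} Fix integers $m\ge1$ and $r\ge q\ge0$ with $r+q=k$. For $z\in\prod_iU_i^*$, put $H_iz:=(\langle h_{ij},z_i\rangle)_{j\le m}$ and $Hz:=(H_iz)_i\in\R^{km}$. Let $E$ be the set of $u$ for which there are $n\in[1/m,m]^k$, $x\in K$, and $z^1,\dots,z^r\in K-K$ such that:
\begin{enumerate}
\item[(C1)] for all $s\in\R^r$ with $|s|\le2$, the point $x+\sum_ls_lz^l$ lies in $K$ and maximizes $y\mapsto\sum_in_i\langle u_i,y_i\rangle$ over $K$;
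\item[(C2)] $\langle u_i,z^l_i\rangle=0$ for all $i$ and all $l\le q$;
\item[(C3)] $|\sum_ls_lHz^l|\ge|s|/m$ for all $s\in\R^r$.
\end{enumerate}
The pairing is jointly continuous for the norm topology on $U$ and the weak$^*$ topology on bounded sets. So these conditions are closed. The witnesses $(n,x,z^1,\dots,z^r)$ range over a compact set, and hence $E$ is closed.

Suppose $\dim L+\dim L^0\ge k$ for some $u$ and $n$. Put $r=\min\{\dim L,k\}$ and $q=k-r$. Then $q\le r$ and $q\le\dim L^0$. Choose linearly independent $z^1,\dots,z^r\in L$, the first $q$ of them in $L^0$. They lie in the span of the differences of finitely many maximizers. Let $x$ be the barycenter of these maximizers. After scaling down the $z^l$, conditions (C1) and (C2) hold.

Each $z^l_i$ is induced by a signed measure. By the definition of a test sequence, the kernels of the maps $s\mapsto\sum_ls_lHz^l$ therefore decrease to $\{0\}$ as $m$ grows. So the least singular value of this map is eventually positive. It is also nondecreasing in $m$, and thus (C3) holds for large $m$. Every exceptional $u$ therefore lies in one of the countably many sets $E$.

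\paragraph{Step 2: Reduction to finite dimension.} Fix such an $E$ and any $u\in U$. Condition on the $w_{ij}$ with $j>m$, and absorb their contribution into $u$. For $w\in[-1,1]^{km}$, let $u^w_i:=u_i+\sum_{j\le m}w_{ij}h_{ij}$. By Fubini's theorem, it suffices to show that $Z:=\{w:u^w\in E\}$ has Lebesgue measure zero. Constants below depend on $u$, $k$, and $m$ only.

Let $N:=k(m+1)$, and write $\hat y:=(\langle u_i,y_i\rangle,H_iy)_i\in\R^N$. For each $w\in Z$, choose witnesses and put $v:=(n_i,n_iw_i)_i\in\R^N$. Then $v^\top\hat y=\sum_in_i\langle u^w_i,y_i\rangle$. Define
\[
P_w:=\Bigl\{\lambda v+\hat x+\sum_ls_l\hat z^l:\ 1\le\lambda\le2,\ |s|\le1\Bigr\}.
\]
By (C1), $v$ is orthogonal to every $\hat z^l$. Since $|v|\ge1/m$, (C3) implies that $P_w$ contains an $(r+1)$-dimensional ball of radius $1/(2m)$. For $0<\delta<1$, the $\delta$-neighborhood of $P_w$ thus has volume at least a positive constant times $\delta^{N-r-1}$. All these neighborhoods lie in a fixed bounded set. Choose a maximal set $Z'\subseteq Z$ whose neighborhoods are pairwise disjoint. Then
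\begin{equation}\label{eq:packing}
|Z'|=O(\delta^{r+1-N}).
\end{equation}

\paragraph{Step 3: Covering $Z$ by thin boxes.} Let $w\in Z$. By maximality, there are $w'\in Z'$ and points $\lambda v+\hat y\in P_w$ and $\lambda'v'+\hat y'\in P_{w'}$ at distance at most $2\delta$. Here $y=x+\sum_ls_lz^l$ with $|s|\le1$, and primes denote the corresponding objects for $w'$. By (C1), the numbers
\[
\alpha:=\lambda v^\top(\hat y-\hat y'),\qquad \alpha':=\lambda'v'^\top(\hat y'-\hat y)
\]
are nonnegative. Expanding the squared distance gives
\[
|\lambda v-\lambda'v'|^2+|\hat y-\hat y'|^2+2\alpha+2\alpha'\le4\delta^2.
\]
Hence $\alpha\le2\delta^2$ and $|\lambda v-\lambda'v'|\le2\delta$. The latter implies
\begin{equation}\label{eq:close}
|\lambda n-\lambda'n'|=O(\delta),\qquad |w-w'|=O(\delta).
\end{equation}

The points $y'\pm z'^l$ lie in $K$, so $\lambda v^\top(\hat y'\pm\hat z'^l)\le\lambda v^\top\hat y$. That is, $|\lambda v^\top\hat z'^l|\le\alpha\le2\delta^2$. For $l\le q$, condition (C2) at $w'$ gives
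\[
\lambda v^\top\hat z'^l=\sum_i\lambda n_i(w_i-w_i')^\top H_iz'^l.
\]
By \eqref{eq:close}, replacing $\lambda n_i$ with $\lambda'n_i'$ changes the right side by $O(\delta^2)$. So $w-w'$ has inner product $O(\delta^2)$ with each of the $q$ vectors $(n_i'H_iz'^l)_i$. These vectors depend only on $w'$. If $q\ge1$, their least singular value is at least $1/m^2$ by (C3). The projection of $w-w'$ on their span therefore has length $O(\delta^2)$.

Together with \eqref{eq:close}, this places $w$ in a box that depends only on $w'$ and has volume $O(\delta^{km+q})$. By \eqref{eq:packing}, the measure of $Z$ is
\[
O(\delta^{r+1-N+km+q})=O(\delta^{r+q+1-k})=O(\delta).
\]
Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:finite}}

For measurable $G\subseteq\Omega$ and $B\subseteq A$, define
\[
\zeta^{G,B}(da\mid\omega):=\mathbf 1_G(\omega)\bigl(\mathbf 1_B(a)-\mu(B\mid\omega)\bigr)\mu(da\mid\omega).
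\]
Both $\mu+\zeta^{G,B}$ and $\mu-\zeta^{G,B}$ belong to $\cM$. Their average is $\mu$, so both are maximizers, and $(\zeta_i^{G,B})_{i\in S}\in L$.

(a) Suppose there are disjoint measurable $C_0,\dots,C_r\subseteq T_i$ such that each $G_l:=X_\mu\cap\{t_i\in C_l\}$ has positive probability. Countably many measurable sets separate the points of $A$. So for each $l$ there is $B_l$ with $0<\mu(B_l\mid\omega)<1$ on a part of $G_l$ of positive probability. The measure $\zeta_i^{G_l,B_l}$ is carried by $C_l\times A$. It is nonzero, since it gives $C_l\times B_l$ the mass
\[
\int_{G_l}\mu(B_l\mid\omega)\bigl(1-\mu(B_l\mid\omega)\bigr)\,dp(\omega)>0.
\]
This yields $r+1$ independent elements of $L$, which is impossible. A finite measure on a standard Borel space that does not charge $r+1$ disjoint sets is carried by at most $r$ points. Applying this to the distribution of $t_i$ on $X_\mu$ proves (a).

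(b) Let $\omega$ be an atom and $\mu(B\mid\omega)>0$. The outcome $\mu+\zeta^{\{\omega\},B}/\mu(B\mid\omega)$ replaces $\mu(\omega)$ with its conditional distribution on $B$, and it is a maximizer. Disjoint sets $B$ give affinely independent maximizers, so $|\mu(\omega)|\le r+1$. Taking $B=\{a\}$ and $B=\{b\}$ and subtracting shows that $z(\omega,a,b)\in L$. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

Only finitely many types and actions are involved, so we take all these sets to be finite. Let $e_\omega:=(\delta_{t_1},\dots,\delta_{t_k})$, a vector of zeros and ones. Then $z(\omega,a,b)=e_\omega\otimes(\delta_a-\delta_b)$. For a set $X$ of states, let $\rk X:=\dim\operatorname{span}\{e_\omega:\omega\in X\}$. Write $\beta(m):=\binom m{\lfloor m/2\rfloor}$.

We first prove a crude bound for all patterns, then a sharp bound for the ties between two given actions, and finally combine the two.

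\begin{lemma}\label{lem:crude}
Every nonempty set $X$ of states satisfies $|X|\le2^{\rk X-1}$. Every pattern with $R_M>0$ satisfies $\dim L_M\ge1$ and $R_M\le2^{\dim L_M-1}$.
\end{lemma}

\begin{proof}
The vectors $e_\omega$ lie in an affine hyperplane that misses the origin. For $\omega\in X$, their affine hull thus has dimension $\rk X-1$. Some $\rk X-1$ coordinates determine a point of this hull, and each coordinate takes two values. This proves the first claim.

Order the actions, and let $Y_a:=\{\omega\in D:a\in M(\omega),\ a\ne\min M(\omega)\}$. Then $R_M=\sum_a|Y_a|$. For each $a$, take a basis from $\{e_\omega:\omega\in Y_a\}$ and form the vectors $e_\omega\otimes(\delta_a-\delta_{\min M(\omega)})$. These vectors, over all $a$, are linearly independent: in a vanishing combination, consider the component at the largest $a$ that has a nonzero coefficient. Hence $\sum_a\rk Y_a\le\dim L_M$. Apply the first claim to each nonempty $Y_a$, and use $2^{x-1}+2^{y-1}\le2^{x+y-1}$ for $x,y\ge1$.
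\end{proof}

For a nonempty set $X$ of states, let $\mathcal F_1$ be the space of functions on $X$ of the form $\sum_if_i(t_i)$. It is the dual of $\operatorname{span}\{e_\omega:\omega\in X\}$, so its dimension is $\rk X$.

\begin{lemma}\label{lem:algebra}
Suppose that functions $y_i\colon T_i\to\R$ satisfy $\sum_iy_i(t_i)=0$ on $X$. Let $q$ be the codimension of $\operatorname{span}\{1,y_1,\dots,y_k\}$ in $\mathcal F_1$, and let $c:=k+1-\rk X+q$. Then there are positive integers $k_1,\dots,k_c$ with sum $k$ such that
\[
|X|\le2^q\prod_{j=1}^c\beta(k_j).
\]
\end{lemma}

\begin{proof}
\emph{Passing to an algebra.} Let $\mathcal F_j$ be the span of the products of $j$ elements of $\mathcal F_1$, with $\mathcal F_0$ the constants and $\mathcal F_{-1}=\{0\}$. These spaces increase with $j$. The indicator of a state is a product of $k$ indicators of types, so $\mathcal F_k=\R^X$. Thus $\mathcal G:=\bigoplus_j\mathcal F_j/\mathcal F_{j-1}$ is a commutative graded algebra of dimension $|X|$, generated in degree one.

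If $f$ depends on one player's type only, then so does $f^2$. Hence $f^2\in\mathcal F_1$, and the class $\bar f\in\mathcal F_1/\mathcal F_0$ satisfies $\bar f^2=0$ in $\mathcal G$. The degree-one part of $\mathcal G$ is spanned by $\bar y_1,\dots,\bar y_k$ and $q$ further classes of this kind. Therefore $|X|\le2^q\dim\mathcal G'$, where $\mathcal G'$ is the unital subalgebra generated by the $\bar y_i$.

Let $\mathcal B:=\R[Y_1,\dots,Y_k]/(Y_1^2,\dots,Y_k^2)$. Let $W$ be the space of linear forms $\sum_i\lambda_iY_i$ with $\sum_i\lambda_i\bar y_i=0$. The $\bar y_i$ span a space of dimension $\rk X-1-q$, so $\dim W=c$. Also, $Y_1+\dots+Y_k\in W$. Since $\mathcal G'$ is a quotient of $\mathcal B/(W)$, it remains to bound $\dim\mathcal B/(W)$.

\emph{A triangular basis of $W$.} The support of a space of forms is the set of indices whose coefficient is not identically zero on it. Let $W_1:=W$, which has support $\{1,\dots,k\}$. Given $W_j\ne\{0\}$, pick an index in its support, and let $W_{j+1}$ be the hyperplane of $W_j$ on which that coefficient vanishes. Let $I_j$ be the set of indices in the support of $W_j$ but not in that of $W_{j+1}$. Pick $\ell_j\in W_j\setminus W_{j+1}$.

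The sets $I_1,\dots,I_c$ are nonempty and partition $\{1,\dots,k\}$. The forms $\ell_j$ are a basis of $W$, and $\ell_j$ involves only indices in $I_j\cup\dots\cup I_c$. Its coefficient at each $i\in I_j$ is nonzero, because that coefficient vanishes on $W_{j+1}$ but not on $W_j$. Let $\ell_j^0$ be the part of $\ell_j$ with indices in $I_j$, and let $k_j:=|I_j|$.

\emph{Separating the blocks.} For $\varepsilon\ne0$, apply the automorphism of $\mathcal B$ that multiplies $Y_i$ by $\varepsilon^j$ for $i\in I_j$. It sends $\ell_j$ to $\varepsilon^j\ell_j^\varepsilon$, where $\ell_j^\varepsilon\to\ell_j^0$ as $\varepsilon\to0$. The ideal generated by the $\ell_j^\varepsilon$ is the image of the linear map $(b_j)_j\mapsto\sum_j\ell_j^\varepsilon b_j$. The rank of a linear map cannot increase in the limit. Hence
\[
\dim\mathcal B/(W)\le\dim\mathcal B/(\ell_1^0,\dots,\ell_c^0)=\prod_{j=1}^c\dim\mathcal B_j/(\ell_j^0),
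\]
where $\mathcal B_j$ is the algebra generated by the $Y_i$ with $i\in I_j$.

After rescaling the variables, $\ell_j^0=\sum_{i\in I_j}Y_i$. Multiplication by this form, from degree $d-1$ to degree $d$, is given by the inclusion matrix of the $(d-1)$-subsets versus the $d$-subsets of $I_j$. Such a matrix has full rank over $\R$ \citep{Gottlieb}. Thus
\[
\dim\mathcal B_j/(\ell_j^0)=\sum_{d\ge0}\max\Bigl\{0,\binom{k_j}d-\binom{k_j}{d-1}\Bigr\}=\beta(k_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:binomial}
If $c\ge2$ and the positive integers $k_1,\dots,k_c$ have sum $k$, then $\prod_j\beta(k_j)\le(2/3)^{c-2}N_k$.
\end{lemma}

\begin{proof}
Let $\alpha_j:=4^{-j}\binom{2j}j$, so that $\beta(m)=2^m\alpha_{\lceil m/2\rceil}$. The ratios $\alpha_{j+1}/\alpha_j=(2j+1)/(2j+2)$ are increasing and less than one. So $\alpha_j$ is decreasing, and $\alpha_j\alpha_{j'}\le\alpha_1\alpha_{j+j'-1}$ for $j,j'\ge1$. For positive integers $x,y$ with sum $m\ge3$, this gives
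\[
\beta(x)\beta(y)\le2^{m-1}\alpha_{\lceil m/2\rceil-1}=2\beta(m-2)=N_m.
\]
For $m=2$ we have $\beta(1)^2=N_2$. This proves the case $c=2$.

The ratio $\beta(j+1)/\beta(j)$ equals $2$ for odd $j$ and $2(j+1)/(j+2)$ for even $j$. Hence $\beta(m)\ge3\beta(m-2)$ for $m\ge3$, and so $N_m\le\frac23\beta(m)$ for all $m\ge2$. It follows that $\beta(x)\beta(y)\le\frac23\beta(x+y)$. Use this $c-2$ times to merge parts, and then apply the case $c=2$.
\end{proof}

We now prove the proposition. Assume $R_M>0$. For $a\ne b$, let $X_{ab}:=\{\omega\in D:a,b\in M(\omega)\}$. Choose a pair for which $X:=X_{ab}$ has the largest rank $r\ge1$. The space $V:=\operatorname{span}\{e_\omega:\omega\in X\}\otimes(\delta_a-\delta_b)$ is an $r$-dimensional subspace of $L_M$. Put $s:=\dim L_M-r$.

\paragraph{Ties between $a$ and $b$.} Apply Lemma~\ref{lem:algebra} with $y_i(t_i):=n_i(u_i(t_i,a)-u_i(t_i,b))$. The vectors in $\operatorname{span}\{e_\omega:\omega\in X\}$ that annihilate $1,y_1,\dots,y_k$ form a space of dimension $q$. Since every $n_i$ is positive, their products with $\delta_a-\delta_b$ lie in $L_M^0$. So $q\le\dim L_M^0$, and the hypothesis gives $r+s+q\le k-1$. Thus $c\ge2+s+2q$. By Lemma~\ref{lem:binomial},
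\begin{equation}\label{eq:pair}
|X|\le2^q(2/3)^{s+2q}N_k\le(2/3)^sN_k.
\end{equation}

\paragraph{The remaining ties.} Merge $a$ and $b$ into a single action. This gives a pattern $\bar M$ with $R_M=|X|+R_{\bar M}$. Merging induces a linear map from $L_M$ onto $L_{\bar M}$ that vanishes on $V$, so $\dim L_{\bar M}\le s$. If $s=0$, then $R_{\bar M}=0$, and \eqref{eq:pair} completes the proof.

Let $s\ge1$, so that $k\ge r+s+1\ge3$. By Lemma~\ref{lem:crude} and \eqref{eq:pair},
\begin{equation}\label{eq:split}
R_M\le\min\{2^{r-1},\tfrac23N_k\}+2^{s-1}.
\end{equation}
In particular, $R_M\le2^{r+s-2}+1\le2^{k-3}+1$. This suffices for $k\le10$:
\[
\begin{array}{c|cccccccc}
k&3&4&5&6&7&8&9&10\\\hline
2^{k-3}+1&2&3&5&9&17&33&65&129\\
N_k&2&4&6&12&20&40&70&140
\end{array}
\]

Let $k\ge11$. If $2^{s-1}\le N_k/3$, then \eqref{eq:split} gives $R_M\le N_k$. Otherwise, $r+s\le k-1$ yields $2^{r-1}<3\cdot2^{k-3}/N_k$.

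Consider the graph on the actions in which $a'$ and $b'$ are adjacent when $X_{a'b'}\ne\emptyset$. The vectors $\delta_{a'}-\delta_{b'}$ associated with its edges span a linear image of $L_M$. A spanning forest therefore has at most $k-1$ edges, and the graph has at most $\binom k2$ edges. By the maximality of $r$ and Lemma~\ref{lem:crude},
\[
R_M\le\sum_{\{a',b'\}}|X_{a'b'}|\le\binom k22^{r-1}<\frac{3\binom k22^{k-3}}{N_k}.
\]
It remains to check that $3\binom k22^{k-3}\le N_k^2$ for $k\ge11$. At $k=11$ this reads $42240\le63504$. When $k$ increases by one, the left side is multiplied by $2(k+1)/(k-1)\le12/5$. The right side is multiplied by $(\beta(k-1)/\beta(k-2))^2\ge(5/3)^2>12/5$. \qed

\subsection{Proof of Theorem~\ref{thm:boundary}(a)}

Take supporting weights from Proposition~\ref{prop:weights}(a). If one or three of them are positive, the proof of Theorem~\ref{thm:general} applies. By symmetry, it remains to treat weights $(n_1,n_2,0)$ with $n_1,n_2>0$.

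Fix one of the countably many pairs $\tau=(\tau_1,\tau_2)$ for which the event $G_\tau:=\{(t_1,t_2)=\tau\}$ has positive probability. Let $\pi$ be the distribution of $t_3$ given $G_\tau$. Let $A_\tau(n)$ be the set of actions that maximize $n_1u_1(\tau_1,\cdot)+n_2u_2(\tau_2,\cdot)$.

Apply Proposition~\ref{prop:dim} with $S=\{1,2\}$ to the outcomes that play a fixed action outside $G_\tau$. For generic $(u_1,u_2)$ and all $n\in\R^2_{++}$, it gives $|A_\tau(n)|\le2$. If $A_\tau(n)$ consists of two actions $a$ and $b$, it also gives $L^0=\{0\}$, so $u_2(\tau_2,a)\ne u_2(\tau_2,b)$. Then $n_2/n_1$ is a kink of the convex function $\lambda\mapsto\max_{a'}\{u_1(\tau_1,a')+\lambda u_2(\tau_2,a')\}$. Hence only countably many pairs $\{a,b\}$ arise.

Write $\varphi_{ab}(t):=u_3(t,a)-u_3(t,b)$. Let $E_m$ be the set of $u$ for which there are $n\in[1/m,m]^2$ and $a,b\in A_\tau(n)$ at distance at least $1/m$ with
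\[
(\pi\otimes\pi)\{(t,t'):t\ne t',\ \varphi_{ab}(t)=\varphi_{ab}(t')\}\ge1/m.
\]
The set $E_m$ is closed. Indeed, along a convergent sequence in $E_m$ we may assume that $n$, $a$, and $b$ converge. Then $\varphi_{ab}$ converges pointwise, and the limit superior of the displayed events is contained in the corresponding event for the limit.

For fixed $a\ne b$ and $t\ne t'$, the measure $(\delta_t-\delta_{t'})\otimes(\delta_a-\delta_b)$ is nonzero, so some $h_{3j}$ has a nonzero integral against it. Under the payoff $u_3+g_3$, the equality $\varphi_{ab}(t)=\varphi_{ab}(t')$ therefore has probability zero. Condition on $(g_1,g_2)$, and apply Fubini's theorem to each of the countably many pairs. This gives $\mathbb P(u+g\in E_m)=0$. So a generic $u$ lies in no $E_m$, for any $\tau$.

Now let $u$ be generic, and let $\mu$ be efficient and supported by $(n_1,n_2,0)$, with $p(X_\mu)>0$. By Proposition~\ref{prop:dim} and Lemma~\ref{lem:finite}(a), $X_\mu$ lies in a single $G_\tau$ up to a null set. Almost everywhere on $X_\mu$, the outcome mixes the two actions $a,b$ of $A_\tau(n)$. By Proposition~\ref{prop:weights}(b), $\varphi_{ab}(t_3)$ is almost surely constant on $X_\mu$. Since $u$ lies in no $E_m$, two independent draws of $t_3$ from $X_\mu$ coincide almost surely. Thus $X_\mu$ is a single state up to a null set, and $R(\mu)=1$. \qed

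\subsection{Proof of Theorem~\ref{thm:boundary}(b)}

We show that the set in question contains a translate of every compact set $\mathcal K\subseteq U$. No shy set has this property. The set is invariant under positive scaling, so we may assume that all payoffs in $\mathcal K$ are bounded in absolute value by $\eta:=1/(8k)$. We regard player $4$'s payoff as a function from $A$ to $\R^m$, with the maximum norm.

\paragraph{Step 1: A Cantor set of actions.} Let $\Sigma$ be the compact space of sequences $\sigma=(\sigma_j)_{j\ge1}$ with $\sigma_j\in\{-1,0,1\}^m$. Fix a continuous injection $\theta\colon\Sigma\to[1,2]$. Let $\gamma_j$ be the minimum of $(\theta(\sigma)-\theta(\sigma'))^2$ over the pairs that first differ at position $j$. It is positive by compactness.

Fix $b\in A$. There is a continuous injection $\iota\colon\Sigma\to A\setminus\{b\}$ such that
\begin{equation}\label{eq:flat}
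\|v_i(\iota\sigma)-v_i(\iota\sigma')\|_\infty\le\eta\min\{\gamma_j,2^{-j}\}
\end{equation}
for all $v\in\mathcal K$, all $i$, and all $\sigma,\sigma'$ that first differ at position $j$. To construct it, take a nonempty perfect subset of $A$. Assign to the finite words nested closed balls that are centered in this subset and avoid $b$, with disjoint balls for distinct words of equal length. The family $\mathcal K$ is equicontinuous, so \eqref{eq:flat} holds if the radii decrease to zero fast enough.

\paragraph{Step 2: The translate.} Let $\Phi(\sigma):=\sum_j2^{-j}\sigma_j\in\R^m$. On $A_0:=\iota(\Sigma)\cup\{b\}$, define
\[
f(\iota\sigma):=\bigl(\theta(\sigma),\,-\theta(\sigma)^2/2,\,0,\,\Phi(\sigma),\,0,\dots,0\bigr),\qquad f(b):=(0,0,1,0,\dots,0).
\]
Extend this to a continuous profile $\tilde f$ on $A$ by Tietze's theorem. Let $\kappa$ be a continuous modulus of continuity common to all payoffs in $\tilde f+\mathcal K$, and let $\rho(a)$ be the distance from $a$ to $A_0$. Define $f$ on $A$ by subtracting $\kappa(\rho(a))+\rho(a)$ from every payoff in $\tilde f(a)$. For every profile in $f+\mathcal K$, an action outside $A_0$ is then strictly worse for all players than a nearest action in $A_0$.

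Fix $v\in\mathcal K$, and let $u:=f+v$.

\paragraph{Step 3: Making player 4 indifferent.} Let $\Psi(\sigma):=v_4(b)-v_4(\iota\sigma)-\Phi(\sigma)$, which equals $u_4(b)-u_4(\iota\sigma)$. We construct sequences $\sigma^{(j)}$, equal to zero after position $j$, with
\[
\|\Psi(\sigma^{(j)})\|_\infty\le\tfrac34\,2^{-j}.
\]
The zero sequence works for $j=0$. Given $\sigma^{(j)}$, the vector $2^{j+1}\Psi(\sigma^{(j)})$ lies in $[-3/2,3/2]^m$. Obtain $\sigma^{(j+1)}$ by placing a nearest point of $\{-1,0,1\}^m$ at position $j+1$. By \eqref{eq:flat},
\[
\|\Psi(\sigma^{(j+1)})\|_\infty\le(\tfrac12+\eta)2^{-(j+1)}\le\tfrac34\,2^{-(j+1)}.
\]
The limit $\sigma^*$ satisfies $\Psi(\sigma^*)=0$. So every type of player $4$ is indifferent between $a^*:=\iota\sigma^*$ and $b$.

\paragraph{Step 4: Efficiency.} Let $\theta^*:=\theta(\sigma^*)$, and consider the weights $n=(\theta^*,1,n_3,0,1,\dots,1)$ with $n_3\in[0,3]$. Their sum is at most $k+2$, and the weighted payoff does not depend on the state. If $\sigma$ first differs from $\sigma^*$ at position $j$, then \eqref{eq:flat} gives
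\[
n^\top u(a^*)-n^\top u(\iota\sigma)\ge\tfrac12(\theta(\sigma)-\theta^*)^2-(k+2)\eta\gamma_j>0.
\]
Moreover, $n^\top u(a^*)-n^\top u(b)$ differs from $(\theta^*)^2/2-n_3$ by at most $2(k+2)\eta<1/2$. It is therefore positive at $n_3=0$ and negative at $n_3=3$. Choose $n_3\in(0,3)$ at which it vanishes. The actions that maximize the weighted payoff are then exactly $a^*$ and $b$.

Let $\mu$ mix $a^*$ and $b$ equally in each of the $m$ states, and suppose $u(\nu)\ge u(\mu)$. Then $\nu$ also maximizes the weighted sum. So it uses only $a^*$ and $b$, and it gives every player with positive weight the same payoff as $\mu$. By Step 3, it also gives player $4$ the same payoff. Hence $\mu$ is efficient, and $R(\mu)=m$. \qed

\end{document}
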